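\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\title{A Polynomial Lower Bound for Multiphase Reporting\\ in the Pointer Machine Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much harder a pointer machine problem can become when updates are allowed.
In \Pat's multiphase problem, $N$ subsets of $[n]$ are preprocessed in $O(Nn\tau)$ time, another set $T$ is processed in $O(n\tau)$ time, and then one of the $N$ sets is intersected with $T$.
We consider the reporting version, where the $k$ common elements must be listed in $O(\tau+k)$ time.

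We prove that a pointer machine needs $\tau\ge\min\{n,\sqrt N\}^{1-o(1)}$ whenever $N=n^{\Theta(1)}$.
This is optimal for $N\ge n^2$.
The bound is unconditional, it allows arbitrary adaptivity, unbounded in-degree and Las Vegas randomization, and it holds even if the query may spend $o(\log n)$ time per reported element.

As a consequence, several problems that are trivial in the static case need polynomial time in the dynamic case.
For example, to list the active neighbors of a vertex in an $m$-edge graph whose vertices are switched on and off, the space $P\ge m$, the amortized update time $U$ and the query time $Q+O(k)$ must satisfy $PUQ\ge m^{2-o(1)}$.
For near-linear space this matches the entire known trade-off curve.
\end{abstract}

\section{Introduction}
This paper connects two lines of work: dynamic lower bounds in the pointer machine model, and the multiphase problem.
For static reporting problems, the pointer machine model admits polynomial lower bounds, and they are often tight.
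For dynamic problems with an easy static version, the known bounds are only slightly above logarithmic.
We prove polynomial and tight bounds for such problems.

\subparagraph{The multiphase problem.}
\Pat~\cite{Pat10} proposed the following problem as a common source of hardness for dynamic data structures.
In Phase~I we receive sets $S_1,\dots,S_N\subseteq[n]$ and have $O(Nn\tau)$ time.
In Phase~II we receive $T\subseteq[n]$ and have $O(n\tau)$ time.
In Phase~III we receive an index $i$ and have $O(\tau)$ time to decide whether $S_i\cap T$ is empty.
He conjectured that there are constants $\gamma>1$ and $\delta>0$ such that $N=\Theta(n^\gamma)$ forces $\tau=\Omega(n^\delta)$.
The conjecture follows from the OMv conjecture~\cite{HKNS15}.
It was first derived from the 3SUM conjecture~\cite{Pat10}, which has recently been refuted~\cite{AV26}.

Much less is known unconditionally.
In the cell-probe model, Ko~\cite{Ko26} recently proved a bound of $\Omega((\log n/\log\log n)^2)$.
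The known polynomial bounds restrict the data structure.
They apply to non-adaptive structures~\cite{BL15}, to queries with $o(\log N/\log n)$ probes~\cite{CGL15}, or, for a related set intersection problem, to the arithmetic model~\cite{DMRU95}.
The closest result to ours is the $\tilde\Omega(\sqrt n)$ bound of Ko and Weinstein~\cite{KW20} for semi-adaptive structures (see also~\cite{DL20}).
There, a query first reads the memory written in Phase~I and then the memory written in Phase~II, and it may not go back.

\subparagraph{The pointer machine lower bounds.}
The classical dynamic bounds in this model are the inverse Ackermann bound for union-find~\cite{Tar79,LaP96} and the $\Omega(\log\log n)$ bound for union-split-find~\cite{MNA88}.
Afshani~\cite{Afs21} was the first to exceed $\Omega(\log n)$ with a bound that is not inherited from the static version of the problem.
He showed that dynamic fractional cascading with polylogarithmic update time needs $\Omega(\log n\sqrt{\log\log n})$ time on paths of logarithmic length.
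He also pointed out the lack of techniques for high dynamic lower bounds, and he asked for a framework that is easier to apply.
His paper is our starting point, and we work in his model.

\subsection{Our Results.}
Throughout, $k$ is the output size and queries take $Q+\alpha k$ time.
The following statements hold for every $\alpha$ that is sublogarithmic in the input size.

Our main result (Theorem~\ref{thm:main}) concerns the multiphase problem in which Phase~III must report $S_i\cap T$.
Let $N=n^{\Theta(1)}$.
Suppose that Phase~I builds $P\ge Nn$ cells and Phase~II changes $W$ cells.
Then
\[
  Q\ge n^{1-o(1)}\qquad\text{or}\qquad P\cdot W\ge (Nn)^{2-o(1)}.
\]
With \Pat's parameters this gives $\tau\ge\min\{n,\sqrt N\}^{1-o(1)}$.
Thus the reporting form of the multiphase conjecture is true on pointer machines, and for $\gamma\ge2$ it is true with every exponent $\delta<1$.
Queries may alternate freely between old and new memory.
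The difficulty comes entirely from the order in which the input arrives.
If $T$ were known in Phase~I, linear space would suffice, and if $i$ were known in Phase~II, then $O(k+1)$ changes would suffice.

We deduce amortized lower bounds for three problems on graphs of size $m$ (Theorem~\ref{thm:apps}).
Each has an obvious static solution with linear space and $O(\log m+k)$ query time.
Let $P\ge m$ be the space and $U$ the update time.
\begin{itemize}
\item Listing the active neighbors of a vertex under vertex switches requires $PUQ\ge m^{2-o(1)}$.
For near-linear space this is tight for all $Q$.
With any polynomial amount of space, $U$ or $Q$ is still $m^{\Omega(1)}$.
\item Listing a connected component under vertex switches (the subgraph connectivity setting, see~\cite{CPR11}) requires $PU(U+Q)\ge m^{2-o(1)}$.
\item Listing a strongly connected component under edge updates requires $\max\{U,Q\}\ge m^{1/2-o(1)}$ with any polynomial amount of space.
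In undirected graphs, $U=O(\log^2m)$ and $Q=O(\log m)$ are possible~\cite{HLT01}.
\end{itemize}

These are statements about reporting on a pointer machine.
They do not settle the decision version of the multiphase conjecture, and they imply no bound for the word RAM.
The optimal value of $\tau$ for $N=n^\gamma$ with $\gamma<2$ also remains open.

\section{The Model of Computation and Known Static Results}
\subsection{The Lower Bound Model.}
We use the model of~\cite{Cha90,Afs21}.
The memory is a directed graph of \emph{cells}, one of which is the root.
A cell stores at most one \emph{item}, and it has a left and a right pointer, each possibly null.
In-degrees are not restricted.
Cells with $O(1)$ items and pointers can be simulated with a constant factor loss.

A query explores a tree of pointers that starts at the root.
For each item that it reports, the tree must contain a cell storing that item.
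The query time is the number of cells in the tree.
An update may rewrite or create any cells, filling them with any items and pointers.
We say that it \emph{changes} these cells, and the update time is their number.
Everything else is free.
In particular, the algorithm knows the whole memory and all past input, and it has unlimited computational power.
It may use random bits, but its answers must be correct.
Time bounds are in expectation for each fixed sequence of operations.

\subsection{Static Lower Bounds.}
Static lower bounds in this model~\cite{Cha90,CR96,Afs12} cut the query tree into small subtrees that contain many outputs.
A small memory graph has few small subtrees, and each of them serves few queries.
In this way, Afshani and Nielsen~\cite{AN16} showed that reporting the intersection of any two sets of a family of total size $m$ requires $PQ\ge m^{2-o(1)}$.
(A recent preprint~\cite{SI26} refutes the corresponding conjecture for the RAM.)
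This does not help with the multiphase problem, where only $N$ intersections can be asked and all of them fit in linear space.

Every high lower bound in this model must limit the time per output.
A balanced tree over $m$ items reaches any $k$ of them with $O(k\log m)$ cells, and finding out which items to report is free.
So our condition $\alpha=o(\log m)$ cannot be relaxed to $\alpha=O(\log m)$.

\section{Preliminaries}
Logarithms are in base two.
Let $\cS=(S_1,\dots,S_N)$.
An \emph{incidence} is a pair $(i,x)$ with $x\in S_i$.
By default, the items are the elements of $[n]$ and the \emph{answer} to $(T,i)$ is $S_i\cap T$.
We also consider an \emph{incidence version}, where the items are the incidences and the answer is $\{(i,x):x\in S_i\cap T\}$.
In both versions $k=|S_i\cap T|$.

\begin{definition}\label{def:cost}
An \emph{input distribution} draws $\cS$, $T$ and $i$ independently, with $i$ uniform in $[N]$.
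Let $P,W,Q,\alpha$ be positive integers.
A solution has \emph{cost} $(P,W,Q,\alpha)$ on this distribution if:
\begin{enumerate}
\item the expected number of cells after Phase~I is at most $P$;
\item Phase~II changes at most $W$ cells in expectation;
\item Phase~III begins by changing at most $Q$ cells in expectation;
\item it then explores a tree containing the answer, whose expected size given $(\cS,T,i)$ is at most $Q+\alpha k$.
\end{enumerate}
\end{definition}

The changes in Phase~III only make the solution more powerful, and they will be convenient in reductions.
We also need the standard fact that a short string cannot name many members of a sparse random set.

\begin{lemma}\label{lem:inc}
Let $X$ contain each member of a finite set $\Omega$ independently with probability $2^{-\lambda}$.
Let $\Dec$ be a fixed map from nonempty strings over $\{0,\dots,2^b-1\}$ to subsets of $\Omega$, and let $\lambda r\ge64b$.
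With probability at least $1-2^{1-b}$, every string $\sigma$ with $\Dec(\sigma)\subseteq X$ satisfies
\begin{equation}\label{eq:inc}
  |\Dec(\sigma)|\le \frac r{32}\,|\sigma|.
\end{equation}
\end{lemma}
\begin{proof}
If $\sigma$ has length $\ell$ and violates (\ref{eq:inc}), then $\Pr[\Dec(\sigma)\subseteq X]\le2^{-\lambda r\ell/32}\le2^{-2b\ell}$.
There are $2^{b\ell}$ strings of length $\ell$, and $\sum_{\ell\ge1}2^{-b\ell}\le2^{1-b}$.
\end{proof}
We call $X$ \emph{incompressible} for $\Dec$ if it has this property.

\subsection{The structure of the proof.}
Section~\ref{sec:amort} turns an amortized data structure into a multiphase solution.
Section~\ref{sec:input} fixes the parameters and the input, which consists of sparse random sets.

Section~\ref{sec:pers} deals with the main obstacle.
Many old cells can point to one cell that is rewritten in Phase~II, and that cell can point back to any part of the old memory.
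So a small subtree has no fixed meaning: for different sets $T$ it may report different elements and serve different indices $i$.
We keep only the part that does not depend on $T$, namely the places where its paths first enter a changed cell.
We call this a \emph{template}.
There are about $P$ templates, and once $T$ is given, a table with about $W$ entries determines what all of them report.

In Section~\ref{sec:lb} we run Phase~II many times from the same memory, with independent sets $T$.
Each run uses about $Nn$ templates, so in about $P/(Nn)$ runs a typical template is used several times.
It has to be written down only once, yet each use reveals new incidences of $\cS$.
A random sample of the templates and the tables of all the runs then describe about $Nn$ distinct incidences.
Since $\cS$ is incompressible, the tables must be long, that is, $W\cdot P/(Nn)$ is at least about $Nn$.
Randomness of the preprocessed instance is also the source of hardness in~\cite{KW20,Ko25}.

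Section~\ref{sec:large} uses the same templates to handle arbitrary polynomial space, and Section~\ref{sec:apps} gives the applications.

\section{From Phases to Amortized Lower Bounds}\label{sec:amort}
A data structure for instances of size $O(m)$ has \emph{amortized update time} $U$ if every sequence of $s$ updates changes at most $(s+m)U$ cells in expectation.
It has \emph{space} $P$ if it never has more than $P$ cells.
Preprocessing time is not charged, and queries do not change the memory.

We say that a dynamic problem \emph{hosts} the multiphase problem (or its incidence version) if every family $\cS$ with $Nn\le m$ has an instance of size $O(m)$ with the following properties.
One update switches an element on or off, and one update selects or deselects an index.
When exactly the elements of $T$ are on and only $i$ is selected, one query reports at most $2k+2$ items, which include the answer to $(T,i)$.
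The problem hosts it \emph{directly} if selecting needs no update.

\begin{lemma}\label{lem:amort}
Suppose that such a problem has a data structure with space $P$, amortized update time $U$ and query time $Q+\alpha k$.
Consider an input distribution with $Nn\le m$, and let $t=\max\{1,\lceil\E|T|\rceil\}$.
On this distribution there is a solution of cost $(P,\,O(tU),\,Q',\,2\alpha)$, where $Q'=O(Q+\alpha+U)$.
If the hosting is direct, then $Q'=O(Q+\alpha)$.
If the instance is built from an empty structure by $O(m)$ updates, then $P$ can be replaced by $O(mU)$.
\end{lemma}
\begin{proof}
We use the usual device of repeating the hard sequence.
Build the instance and perform $R=\lceil m/t\rceil$ rounds.
A round draws a fresh copy of $T$, switches its elements on, performs $t$ steps, and switches the elements off.
A step draws a fresh uniform index, selects it and deselects it.
The expected number of updates is $O(Rt)=O(m)$, so they change $O(mU)$ cells in expectation.
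This also gives the last claim of the lemma.

The solution picks a uniformly random round and a uniformly random step in it, and it uses the real $T$ and $i$ there.
Phase~I builds the instance and runs the earlier rounds.
Phase~II switches on $T$ and runs the earlier steps of the chosen round.
Phase~III selects $i$ and asks the query.
The chosen round and step are independent of the resulting update sequence.
Hence Phase~II changes $O(mU/R)=O(tU)$ cells in expectation, and the selection changes $O(mU/(Rt))=O(U)$.
The query explores at most $Q+\alpha(2k+2)$ cells in expectation.
\end{proof}

\section{The Input Construction}\label{sec:input}
\subsection{Parameters and Assumptions.}
Fix $N$, $n$ and a cost $(P,W,Q,\alpha)$.
Let $M=P+W+Nn$ and $\beta=\lceil\log M\rceil$.
There are two free parameters.
An even integer $r$ is the number of outputs in each small subtree, and $\rho=2^{-\lambda}$ is the density of the random sets.
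Given $r$, define
\[
  z=256\alpha r,\qquad y=16M\cdot2^{4z},\qquad w=16W\cdot2^z,\qquad b=\beta+4z+6 .
\]
Here $z$ will bound the size of a small subtree, $y$ the number of templates, and $w$ the size of a table.
Note that $Nn\le y$ and $2y<2^b$.

Except in Section~\ref{sec:lines}, we assume $\alpha\le\beta$ and set
\[
  r=2\left\lceil\sqrt{\beta/\alpha}\,\right\rceil,\qquad \lambda=\lceil64b/r\rceil .
\]
Then $2\sqrt{\beta/\alpha}\le r\le4\sqrt{\beta/\alpha}$.
It follows that $z=O(\sqrt{\alpha\beta})$, $b=O(\beta)$ and $\lambda=O(\sqrt{\alpha\beta})$.
Also $\lambda\ge16\sqrt\beta$, so $2^{\lambda/2}\ge256\beta\ge16r^2$.
Thus
\begin{equation}\label{eq:par}
  \lambda r\ge64b\qquad\text{and}\qquad 16r^2\rho\le\rho^{1/2}.
\end{equation}
We write $\Lambda=2^{c\sqrt{\alpha\beta}}$, where $c$ is a sufficiently large absolute constant.

\subsection{Details of the Construction}\label{sec:dist}
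Each of $S_1,\dots,S_N$ and $T$ contains each element of $[n]$ independently with probability $\rho$.
The index $i$ is uniform.
The output size $k$ is binomial with mean $\kappa=\rho^2n$, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
  \Pr[k<\kappa/2]\le4/\kappa .
\end{equation}

\section{Persistent Structures}\label{sec:pers}
This section holds for any input distribution, any even $r$, any value $\kappa$, and both versions of the problem.
Let $G_1$ and $G_2$ be the memory graphs after Phases~I and~II.

\subsection{The Existence of Connectors.}
Following the terminology of~\cite{Afs21}, a \emph{connector} for $(T,i)$ is a directed subtree of $G_2$ with at most $z$ cells, exactly $r$ of which are marked.
The marked cells must store distinct items of the answer.
Call an execution of the three phases \emph{typical} if $k\ge\kappa/2$ and none of the four quantities in Definition~\ref{def:cost} exceeds $16$ times its bound.

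\begin{lemma}\label{lem:conn}
Let $\kappa\ge200rQ$.
In a typical execution there are at least $\kappa/(16r)$ connectors for $(T,i)$ whose sets of marked items are pairwise disjoint.
\end{lemma}
\begin{proof}
In the explored tree, mark one cell for each item of the answer.
Delete the at most $16Q$ cells changed in Phase~III.
What remains is a forest in $G_2$ with at most $32Q+1\le33Q$ trees and at least $k-16Q$ marks.
Since $k\ge100rQ$, it has at most $16(Q+\alpha k)\le32\alpha k$ cells.

As long as possible, take a lowest cell with at least $r$ marks in its subtree and cut this subtree off.
Each of the at most two children has fewer than $r$ marks in its subtree, so the piece has fewer than $2r$ marks.
At the end, each tree has fewer than $r$ marks left.
The number of pieces is therefore at least
\[
  \frac{k-16Q-33Qr}{2r}\ge\frac k{4r}.
\]
At most $32\alpha k/z=k/(8r)$ pieces have more than $z$ cells.
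Keep exactly $r$ marks in each of the others.
This gives at least $k/(8r)\ge\kappa/(16r)$ connectors.
\end{proof}

\subsection{From Connectors to Templates.}
The next definition contains everything that we will use about the data structure.

\begin{definition}\label{def:sys}
Fix a family $\cS$.
A \emph{template system} has a set of at most $y$ \emph{addresses}.
Every item is an address, called a \emph{constant}, and the other addresses are called \emph{ports}.
The system has a set of at most $y$ \emph{templates}, each of which is an $r$-tuple of addresses.
Finally, it has a random \emph{trial} $(T,f,H)$, where $T$ is distributed as in the input.
The \emph{table} $f$ assigns items to at most $w$ ports, and we put $f(x)=x$ for every constant $x$.
The set $H$ consists of pairs $(e,i)$, called \emph{hits}, where $e$ is a template and $i\in[N]$.
We require:
\begin{itemize}
\item[(a)] for every hit $(e,i)$, the table maps the addresses of $e$ to $r$ distinct items of the answer to $(T,i)$, which we say the hit \emph{reports};
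\item[(b)] two hits with the same index $i$ report disjoint sets of items.
\end{itemize}
We write $h=\E|H|$.
\end{definition}

The addresses and the templates are fixed before the trial is drawn.
By (a) and (b), we always have $|H|\le Nn/r$.

\begin{lemma}\label{lem:sys}
Suppose that there is a solution of cost $(P,W,Q,\alpha)$ and that $\kappa\ge200rQ$.
Let $\mathcal G$ be a set of families with $\Pr[\cS\in\mathcal G\text{ and }k\ge\kappa/2]\ge3/4$.
Then some family in $\mathcal G$ has a template system with
\[
  h\ge\frac{N\kappa}{32r}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality, each of the four bounds is exceeded by a factor of more than $16$ with probability at most $1/16$.
So with probability at least $1/2$, the execution is typical and $\cS\in\mathcal G$.
Fix a family in $\mathcal G$ and an outcome of Phase~I, conditioned on which the execution is typical with probability at least $1/2$.
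This fixes $G_1$, which has at most $16P$ cells, and it does not affect the distribution of $(T,i)$.

Number the cells of $G_1$ consecutively from $1$, and give the following numbers to the cells created in Phase~II.
A port is a pair $(v,\pi)$, where $v\in[16M]$ is a cell number and $\pi$ is a sequence of fewer than $z$ left and right moves.
There are at most $16M2^z+Nn\le y$ addresses.

A \emph{shape} is a binary tree with at most $z$ nodes, in which left and right children are distinguished and every node has two flags, ``marked'' and ``changed''.
Exactly $r$ nodes are marked.
Listing the nodes in preorder with four bits each is a prefix-free encoding, so there are at most $2^{4z}$ shapes.

A cell number $v\in[16M]$ and a shape define a template as follows.
Place the root of the shape at $v$.
For each marked node, in preorder, consider the path to it from the root, including both ends.
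\begin{itemize}
\item If no node of the path is flagged as changed, follow the path from $v$ in $G_1$.
The address is the constant stored in the last cell.
\item Otherwise, follow the path from $v$ in $G_1$ up to its first node that is flagged as changed.
Let $v'$ be the cell reached, with $v'=v$ if that node is the root.
The address is the port $(v',\pi)$, where $\pi$ is the rest of the path.
\end{itemize}
If one of these steps is undefined, we discard the pair.
We obtain at most $16M2^{4z}=y$ templates, and they depend only on $G_1$.

To draw a trial, draw $T$ and run Phase~II.
If it changes more than $16W$ cells, let $f$ and $H$ be empty.
Otherwise all cell numbers are at most $16M$.
For each cell $v$ changed in Phase~II and each $\pi$, let $f(v,\pi)$ be the item found by following $\pi$ from $v$ in $G_2$, if there is one.
This defines $f$ on at most $16W2^z=w$ ports.

Now run Phase~III separately for every $i\in[N]$, each time from the state after Phase~II.
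If the execution is typical, take the connectors of Lemma~\ref{lem:conn}.
In each connector, flag the cells changed in Phase~II.
Its root and its shape then define a template $e$, and we put $(e,i)$ in $H$.
An unchanged cell has the same item and pointers in $G_1$ and $G_2$.
Hence $f$ maps $e$ to the marked items of the connector, which gives (a) and (b).
Different connectors for the same $i$ give different hits, because they report different items.
Therefore $h\ge N\cdot\frac12\cdot\frac\kappa{16r}$.
\end{proof}

\section{The Lower Bound Proof}\label{sec:lb}
We return to the distribution of Section~\ref{sec:dist}, with elements as items.

\subsection{Definitions.}
We define a map $\Dec$ from strings to subsets of $[N]\times[n]$.
The symbol $0$ is a separator.
Addresses are written as numbers in $[y]$, where $x\le n$ stands for the constant $x$ and larger numbers stand for ports.
A well-formed string begins with a list of $r$-tuples of addresses and a separator.
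It continues with any number of blocks.
A block consists of a list of (port, element) pairs that defines a table $f$, a separator, a list of pairs $(j,i)$, and another separator.
Each pair $(j,i)$ contributes to $\Dec(\sigma)$ the pairs $(i,f(p))$, where $p$ ranges over the $j$-th tuple of the initial list and $f$ is the table of the block.
If $\sigma$ cannot be interpreted in this way, then $\Dec(\sigma)=\emptyset$.

This map does not depend on $\cS$.
We call $\cS$ incompressible if its set of incidences is incompressible for $\Dec$.

\subsection{Reusing Templates.}
\begin{lemma}\label{lem:reuse}
Every template system of an incompressible family satisfies $h^2\le10\,r\,y\,w$.
\end{lemma}
\begin{proof}
We may assume $h\ge1$.
Recall that $h\le Nn\le y$.

\subparagraph{Balancing the templates.}
Let $\mu_e$ be the expected number of hits with template $e$, so that $\sum_e\mu_e=h$.
Replace $e$ by $\lceil\mu_ey/h\rceil$ copies.
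As part of the trial, let each hit with template $e$ choose one of these copies uniformly at random.
From now on we regard the copies as different templates.
There are at most $2y$ of them, and each has at most $h/y$ hits in expectation.

\subparagraph{Many trials.}
Draw $L=\lceil ry/h\rceil\le2ry/h$ independent trials $(T_a,f_a,H_a)$, for $a\in[L]$.
Let $F_{a,e}$ be the set of elements reported by hits with template $e$ in the trials other than $a$.
This set is independent of trial $a$, and
\[
  \E|F_{a,e}|\le L\cdot\frac hy\cdot r\le2r^2 .
\]
Call a hit $(e,i)\in H_a$ \emph{fresh} if fewer than $r/2$ of the elements it reports lie in $F_{a,e}$.
We claim that trial $a$ has at least $3h/4$ fresh hits in expectation.
The hits that are not fresh fall into two cases.

\emph{Case (i): $|F_{a,e}|>16r^2$.}
For each $e$, this event has probability at most $1/8$, and it is independent of trial $a$.
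So the expected number of hits in this case is at most $h/8$.

\emph{Case (ii): $|F_{a,e}|\le16r^2$.}
A hit of trial $a$ reports only elements of $T_a$, so here $|T_a\cap F_{a,e}|\ge r/2$.
Condition on the other trials.
By (\ref{eq:par}), this event has probability at most
\[
  \binom{16r^2}{r/2}\rho^{r/2}\le(16r^2\rho)^{r/2}\le\rho^{r/4}\le2^{-16b}.
\]
There are at most $2yN\le2^{2b}$ pairs $(e,i)$.
So the expected number of hits in this case is at most $2^{-14b}\le h/8$.
This proves the claim.

\subparagraph{The string.}
Keep each template with probability $\theta=1/(2L)$, independently of the other templates and of the trials.
A hit is kept if its template is kept.
Let $\sigma$ list the kept templates and then contain one block per trial.
The block of trial $a$ consists of $f_a$ and the kept hits of $H_a$.
All the numbers involved are at most $2y<2^b$.
By property~(a), $\Dec(\sigma)$ contains only incidences of $\cS$.
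The expected length of the string is
\begin{equation}\label{eq:len}
  \E|\sigma|\le\theta\cdot2yr+1+L(2w+2)+2\theta Lh\le2h+5wL,
\end{equation}
where we used $2\theta yr=yr/L\le h$ and $2\theta L=1$.

\subparagraph{Counting distinct incidences.}
Say that a hit $(e,i)$ \emph{covers} the incidence $(i,x)$ if it reports $x$.
By property~(b), each trial has at most one hit that covers a given incidence.

Fix all the trials.
Consider a fresh hit $(e,i)\in H_a$ and one of the at least $r/2$ elements $x\notin F_{a,e}$ that it reports.
At most $L-1$ hits of other trials cover $(i,x)$.
None of them has template $e$, because $x\notin F_{a,e}$.
So with probability at least $\theta(1-L\theta)=\theta/2$, our hit is the only kept hit in any trial that covers $(i,x)$.
Distinct choices of $(a,e,i,x)$ for which this happens give distinct members of $\Dec(\sigma)$.
Taking the expectation over the trials as well, we get
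\begin{equation}\label{eq:gain}
  \E|\Dec(\sigma)|\ge L\cdot\frac{3h}4\cdot\frac r2\cdot\frac\theta2=\frac r{32}\cdot3h .
\end{equation}

The family is incompressible, so (\ref{eq:inc}) holds for every outcome of $\sigma$, and hence in expectation.
With (\ref{eq:len}) and (\ref{eq:gain}), this gives $3h\le2h+5wL$.
Therefore $h\le5wL\le10ryw/h$.
\end{proof}

\subsection{The Trade-off.}
\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property.
Let $N,n,P,W,Q,\alpha$ be positive integers, and let $M=P+W+Nn$ and $\Lambda=2^{c\sqrt{\alpha\lceil\log M\rceil}}$.
There is an input distribution such that, if multiphase reporting has a solution of cost $(P,W,Q,\alpha)$ on it, then
\[
  Q\ge\frac n\Lambda\qquad\text{or}\qquad M\cdot W\ge\frac{(Nn)^2}\Lambda .
\]
\end{theorem}
\begin{proof}
If $\alpha>\beta$, then $\Lambda\ge n$ and the first inequality holds.
Otherwise use the parameters and the distribution of Section~\ref{sec:input}.
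If $\kappa<200rQ$, then $Q>n/(200r\,2^{2\lambda})\ge n/\Lambda$.

So let $\kappa\ge200rQ\ge400$.
By Lemma~\ref{lem:inc} and (\ref{eq:cheb}), the set $\mathcal G$ of incompressible families satisfies the hypothesis of Lemma~\ref{lem:sys}.
Lemmas~\ref{lem:sys} and~\ref{lem:reuse} give
\[
  \left(\frac{N\rho^2n}{32r}\right)^2\le10r\cdot16M2^{4z}\cdot16W2^z .
\]
Hence $MW\ge(Nn)^2/(r^3\,2^{22+4\lambda+5z})$.
The theorem follows, since $r$, $\lambda$ and $z$ are all $O(\sqrt{\alpha\beta})$.
\end{proof}

When $P\ge Nn$, the second inequality implies
\begin{equation}\label{eq:pw}
  P\cdot W\ge\frac{(Nn)^2}{3\Lambda}.
\end{equation}
Indeed, if $W\le P$ then $M\le3P$, and if $W>P$ then $PW\ge(Nn)^2$.

\begin{corollary}\label{cor:multi}
Let $N=\Theta(n^\gamma)$ for a constant $\gamma>0$.
Suppose that a pointer machine performs Phase~I in $O(Nn\tau)$ time and Phase~II in $O(n\tau)$ time, and that it reports $S_i\cap T$ in $O(\tau)+k\cdot o(\log n)$ time, where $\tau\ge1$.
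Then $\tau\ge n^{\min\{1,\gamma/2\}-o(1)}$.
For $\gamma\ge2$ the exponent is optimal.
\end{corollary}
\begin{proof}
We may assume $\tau\le n$.
Then $M=O(Nn\tau)$ is polynomial in $n$, and $\Lambda=n^{o(1)}$.
Theorem~\ref{thm:main} gives $\tau\ge n^{1-o(1)}$ or $Nn^2\tau^2\ge N^2n^{2-o(1)}$.
For the upper bound, Phase~II marks the elements of $T$ and Phase~III scans $S_i$, which achieves $\tau=O(n)$.
\end{proof}

\section{Lower Bounds with Large Space}\label{sec:large}
Theorem~\ref{thm:main} says nothing once $P\ge(Nn)^2$.
We now give two bounds that hold for any polynomial space.

\subsection{Reporting Incidences.}
The incidence version is much easier to analyze, because a port can serve only one index.

\begin{theorem}\label{thm:incid}
In the setting of Theorem~\ref{thm:main}, a solution of the incidence version satisfies $Q\ge n/\Lambda$ or $W\ge Nn/\Lambda$.
\end{theorem}
\begin{proof}
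As before, we may assume $\alpha\le\beta$ and $\kappa\ge200rQ$.
Apply Lemma~\ref{lem:sys} with $\mathcal G$ the set of all families.
In a trial, each incidence is reported by at most one hit, so at most $w$ hits contain a port.
A template without ports determines the index of its only possible hit.
It can give a hit only if $r$ fixed elements lie in $T$, which has probability $\rho^r\le2^{-64b}$.
Thus $N\rho^2n/(32r)\le h\le w+1\le17W2^z$.
\end{proof}

\subsection{Reporting Elements.}\label{sec:lines}
For elements we use an explicit family, and we compress $T$ instead of $\cS$.
The sampling step adapts the cell sampling technique~\cite{PTW10,Lar12}.
Unlike in cell sampling, the sampled contents are not written down but are recovered from the queries that use them.

Let $q$ be a power of $4$.
The elements are the $n=q^2$ points of $\mathbb F_q^2$, and the sets are the $N=q^2$ non-vertical lines.
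Every point lies in $q$ sets, and two sets share at most one point.
The set $T$ contains each point independently with probability $\rho=q^{-1/2}$.
So $\E|T|=q^{3/2}$, and $k$ is binomial with mean $\kappa=\sqrt q$.

\begin{theorem}\label{thm:lines}
Fix an integer $C\ge2$ and let $\alpha=o(\log q)$.
On this distribution, a solution of cost $(P,W,Q,\alpha)$ with $P,W\le n^C$ satisfies
\[
  Q=\Omega(\sqrt q\,)\qquad\text{or}\qquad W\ge q^{\frac32+\frac1{768C}-o(1)} .
\]
\end{theorem}
\begin{proof}
Let $q$ be large, and set $r=384C$ and $\lambda=\frac12\log q$.
Then $z=o(\log q)$ and $b\le3C\log q$, so $\lambda r\ge64b$.
We may assume $\kappa\ge200rQ$.
Inequality (\ref{eq:cheb}) still holds, so Lemma~\ref{lem:sys} gives a template system with $h\ge q^{5/2}/(32r)$.

\subparagraph{The decoder.}
Read a string as a list of pairs $(e,i)$, with two symbols per pair.
Let $\Dec$ output all the constants of the listed templates.
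Let it also output $S_i\cap S_{i'}$ whenever two listed pairs with indices $i\ne i'$ share a port.
This map does not depend on the trial.
If the listed pairs are hits, then every output lies in $T$, since a shared port $p$ forces $S_i\cap S_{i'}=\{f(p)\}$.

By Lemma~\ref{lem:inc} and $|H|\le y<2^{b-1}$, the trials in which $T$ is not incompressible contribute at most $1$ to $h$.
So we can fix a trial with $|H|\ge h/2$ in which
\begin{equation}\label{eq:Z}
  |\Dec(Z)|\le\frac r{16}|Z|\qquad\text{for all }Z\subseteq H,
\end{equation}
where $\Dec(\emptyset)=\emptyset$.
In particular, every hit has at most $r/16$ constants.

\subparagraph{Groups.}
Let $D=\lceil q^{1-1/(2r)}\rceil$, and suppose for a contradiction that $wD\le r|H|/16$.
An \emph{occurrence} is a hit together with one of its $r$ addresses.
For each port $p$, divide its occurrences into \emph{full groups} of exactly $D$, leaving fewer than $D$ over.
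The \emph{label} of these groups is $f(p)$.
Each leftover occurrence and each occurrence of a constant forms a group by itself, and these groups are not called full.
The number $g$ of full groups satisfies $gD\ge\frac78r|H|$.

Two hits with the same index report no common point, and two hits with different indices report at most one.
So two hits share at most one group.
A point is reported at most once for each line through it, so it is the label of at most $q/D$ full groups.

\subparagraph{Sampling.}
Keep each group independently with probability $\varphi=D^{-1/(r-1)}\le q^{-1/r}$.
Let $Z$ consist of the hits all of whose $r$ groups are kept.
Then $\E|Z|=\varphi^r|H|=\varphi|H|/D$.

Condition on keeping a given full group.
Its $D$ hits share no other group, so they enter $Z$ independently, each with probability $\varphi^{r-1}=1/D$.
The probability that at least two of them enter tends to $1-2\exp(-1)>1/4$.
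In that case the label of the group belongs to $\Dec(Z)$.
So, in expectation, at least $g\varphi/4$ full groups place their label in $\Dec(Z)$.

To count distinct labels, we subtract the number of pairs of kept full groups with equal labels.
Its expectation is at most $g(q/D)\varphi^2\le g\varphi\,q^{-1/(2r)}\le g\varphi/8$.
Therefore
\[
  \E|\Dec(Z)|\ge\frac{g\varphi}8\ge\frac{7r}{64}\,\E|Z|,
\]
which contradicts (\ref{eq:Z}).

Hence $wD>r|H|/16\ge q^{5/2}/1024$.
Since $w=Wq^{o(1)}$, the theorem follows.
\end{proof}

\section{Lower Bounds for Dynamic Graphs}\label{sec:apps}
In the first two problems below, an undirected graph of size $m$ is preprocessed, and an update switches a vertex on or off.
An \emph{active neighbors} query lists the neighbors of a given vertex that are on.
An \emph{active component} query lists the component of a given vertex in the subgraph induced by the vertices that are on.
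In the third problem, edges are inserted into and deleted from a directed graph of size at most $m$.
A \emph{strong component} query lists the strongly connected component of a given vertex.
In all three, the items are the vertices.

\begin{theorem}\label{thm:apps}
Consider a pointer machine data structure with space $P\ge m$, amortized update time $U\ge1$ and query time $Q+\alpha k$, where $Q\ge1$ and $\alpha=o(\log m)$.
\begin{enumerate}
\item For active neighbors, $PUQ\ge m^{2-o(1)}$.
If the graph is built by edge insertions that also take amortized time $U$, then $U^2Q\ge m^{1-o(1)}$ with no assumption on the space.
\item For active components, $PU(U+Q)\ge m^{2-o(1)}$.
\item For both of these problems, $P=m^{O(1)}$ implies $\max\{U,Q\}=m^{\Omega(1)}$.
\item For strong components, $P=m^{O(1)}$ implies $U(U+Q)\ge m^{1-o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\cS$, take the bipartite graph that joins a vertex $s_i$ to every element of $S_i$, with all vertices off.
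When the elements of $T$ are on, the active neighbors of $s_i$ are $S_i\cap T$.
So the first problem hosts the multiphase problem directly.
For the second, select $i$ by switching $s_i$ on.
The component of $s_i$ is then $\{s_i\}\cup(S_i\cap T)$.

For the third problem, use the directed paths $s_i\to(i,x)\to x$, with one new vertex for each incidence $(i,x)$, and add one more vertex $o$.
Switch $x$ on by inserting $x\to o$, and select $i$ by inserting $o\to s_i$.
If $k=0$, the strong component of $o$ is $\{o\}$.
Otherwise it consists of $o$, $s_i$, and the vertices $(i,x)$ and $x$ for $x\in S_i\cap T$.
So this problem hosts the incidence version.

For parts 1, 2 and 4, we may assume that $P$, $U$ and $Q$ are polynomial in $m$.
For all $N$ and $n$ with $Nn\le m$, and every input distribution, Lemma~\ref{lem:amort} gives a solution of cost $(P,O(nU),Q',2\alpha)$.
Let $\Lambda_0=m^{o(1)}$ be an upper bound on $\Lambda$ for all these costs, and set $n=\lfloor Q'\Lambda_0\rfloor+1$.
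If $n>m$, then $Q'\ge m^{1-o(1)}$ and the claims hold.
Otherwise let $N=\lfloor m/n\rfloor$, so that $Nn\ge m/2$ and $Q'<n/\Lambda$.
For the first two problems, Theorem~\ref{thm:main} and (\ref{eq:pw}) give $P\cdot nU\ge m^{2-o(1)}$, that is, $PUQ'\ge m^{2-o(1)}$.
For the third, Theorem~\ref{thm:incid} gives $nU\ge m^{1-o(1)}$, that is, $UQ'\ge m^{1-o(1)}$.
Now substitute the value of $Q'$ from Lemma~\ref{lem:amort}.
For the second statement of part~1, also replace $P$ by $\Theta(mU)$.

For part 3, we may assume $U\le m$.
Let $q$ be the largest power of $4$ with $q^4\le m$.
On the distribution of Section~\ref{sec:lines}, Lemma~\ref{lem:amort} gives a solution with $W=O(q^{3/2}U)$.
Choose a constant $C$ with $P,W\le n^C$.
By Theorem~\ref{thm:lines}, either $Q+\alpha+U=\Omega(\sqrt q\,)$ or $U\ge q^{1/(768C)-o(1)}$.
\end{proof}

Part~1 is matched by the folklore heavy-light structure, for every $Q$ between $\log m$ and $m$.
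Each vertex of degree above $Q$ keeps a doubly linked list of its active neighbors, and the other vertices scan their adjacency lists at query time.
There are $O(m/Q)$ vertices of the first kind, so a switch takes $O(m/Q+\log m)$ time.
The space is $O(m)$ and the query time is $O(Q+k)$.
Thus, with near-linear space, the optimal trade-off for this problem on a pointer machine is $UQ=m^{1\pm o(1)}$.

\end{document}
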